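# A short proof of the prime number theorems for determinants and Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotsovolis and Woo proved the Bateman–Horn asymptotic for the determinant, the symmetric determinant and the Pfaffian, using homogeneous dynamics and the Siegel mass formula. We give one short proof for all three. Its only non-elementary input is the classical Barban–Davenport–Halberstam theorem. It also gives an error term that saves any power of the logarithm, uniformly over convex regions.

## 1. Introduction

Let $(V_n,F_n)$ be one of the following families. We identify $V_n(\mathbb R)$ with $\mathbb R^N$ through the independent matrix entries. In each case $F_n$ is a form of degree $n$.

| $V_n$ | $F_n$ | $N$ | $J$ |
|---|---|---|---|
| all $n\times n$ matrices | $\det$ | $n^2$ | $\{2,\dots,n\}$ |
| symmetric $n\times n$ matrices | $\det$ | $n(n+1)/2$ | odd $j$ with $3\le j\le n$ |
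| alternating $2n\times 2n$ matrices | $\operatorname{Pf}$ | $n(2n-1)$ | odd $j$ with $3\le j\le 2n-1$ |

The Bateman–Horn constant is $\mathfrak S=\prod_p\sigma_p$, where
$$
\sigma_p:=\frac{\#\{X\in \mathbb F_p^N:F_n(X)\ne0\}}{p^N(1-1/p)}=\prod_{j\in J}(1-p^{-j}). \tag{1}
$$
Thus $\mathfrak S=\prod_{j\in J}\zeta(j)^{-1}$. The evaluation (1) is classical (see [Mac]), and we recall its proof in §5.

Put $\rho(t)=1/\max(2,\log t)$ for $t>0$ and $\rho(t)=0$ for $t\le0$. This is the function $1/\log^+$ of [KW]. Primes are always positive.

**Theorem 1.** Fix one of the three families, $n\ge1$, $B>0$ and a sign $\pm$. For all $T\ge2$ and all convex $K\subset[-T,T]^N$,
$$
\#\{X\in K\cap\mathbb Z^N:\ \pm F_n(X)\text{ is prime}\}
=\mathfrak S\int_K\rho(\pm F_n(X))\,dX+O_{n,B}\!\left(\frac{T^N}{(\log T)^B}\right).
$$

**Corollary 2.** Let $\Omega\subset\mathbb R^N$ be bounded, with boundary of measure zero. Suppose that $\nu=\operatorname{vol}\{X\in\Omega:\pm F_n(X)>0\}$ is positive. Then, as $T\to\infty$,
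$$
\#\{X\in T\Omega\cap\mathbb Z^N:\ \pm F_n(X)\text{ is prime}\}
\sim\mathfrak S\int_{T\Omega}\rho(\pm F_n(X))\,dX
\sim\frac{\mathfrak S\,\nu\,T^N}{n\log T}.
$$

### Previous results

The case $\Omega=[-1,1]^N$ of Corollary 2 is the main result of Kotsovolis and Woo [KW, Theorems 1.4, 1.6, 1.8]. The corollary also contains their refinements:

- Taking $\Omega$ to be the convex hull of the origin and a convex body, and adding the two signs, gives their Conjecture 1.3 for these polynomials.
- Their cones and star-shaped regions with null boundary are admissible choices of $\Omega$.
- For symmetric matrices one may prescribe the signature, since this adds boundary only inside $\{\det=0\}$.

To our knowledge, theirs is the only previous proof. The general circle method theorem of Destagnol and Sofos [DS] needs a number of variables exponential in the degree.

Kotsovolis and Woo count points on each level set $F_n=p$. They use equidistribution theorems of Eskin–Oh [EO] and Oh [Oh], which rest on Ratner's theory, and the theorem of Einsiedler–Margulis–Mohammadi–Venkatesh [EMMV] for definite forms. Their symmetric case also needs the Siegel mass formula, its 2-adic densities, and Kitaoka's class number asymptotic. They then pass from cones to boxes by a dissection and an upper bound sieve.

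### What is new

The proof below uses none of those tools. It treats the three families together and does not distinguish signatures or the parity of $n$. It also gives the uniform error term in Theorem 1, where [KW] has a factor $1+o(1)$.

We count along lines instead of level sets. As a function of its last entry $x$, the polynomial $F_n$ is linear, say $F_n=ax+b$, where $a$ is a value of $F_{n-1}$. Almost all progressions $ax+b$ of the relevant size contain the expected number of primes. So it suffices to show that the progressions coming from matrices do not concentrate on a sparse exceptional set. This is the new step, and we prove it by an elementary induction on $n$ in §2.

### The one quoted theorem

Write $\theta(t;q,r)=\sum_{p\le t,\ p\equiv r\ (q)}\log p$.

**Barban–Davenport–Halberstam theorem** ([Ba], [DH], in Gallagher's form [Ga]). For $C>0$, $t\ge2$ and $1\le Q\le t$,
$$
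\sum_{q\le Q}\ \sum_{\substack{r\bmod q\\ (r,q)=1}}\Big(\theta(t;q,r)-\frac t{\varphi(q)}\Big)^2\ll_C Qt\log t+\frac{t^2}{(\log t)^C}. \tag{2}
$$

This is a textbook consequence of the large sieve and the Siegel–Walfisz theorem. See [Da, Chapter 29], where it is stated for $\psi$; removing the prime powers costs $O(Qt)$.

### Ideas taken from elsewhere

Reading (2) as the Bateman–Horn conjecture for almost all linear polynomials is the viewpoint of Skorobogatov and Sofos [SS]. The cokernel pairing in Lemma 3 is standard; see [CKLPW]. Reducing a quadratic function to a linear one is Weyl differencing. Costello, Tao and Vu [CTV] used a related decoupling on the last row and column of a random symmetric matrix. For counts of matrices with one prescribed determinant, see [Sh] and, in the symmetric case, [Ta]. We do not use those results.

### Notation

Since Theorem 1 is uniform in $K$, we may assume that $T$ is a large integer. Put
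$$
L=\log T,\qquad c=(2n)!,\qquad Q=cT^{n-1},\qquad Y=QT.
$$
For $j\le n$ we have $|F_j|\le cT^j$ on matrices with entries in $[-T,T]$. The number of positive divisors of $a\neq0$ is $\tau(a)$. Implied constants may depend on $n$ and on the exponents $B,C,\varepsilon$.

## 2. Two consecutive minors do not concentrate

Write $X\in V_n$ as
$$
X=\begin{pmatrix}A&v\\u^t&x\end{pmatrix}
\qquad\text{or, in the alternating case,}\qquad
X=\begin{pmatrix}A&v&u\\-v^t&0&x\\-u^t&-x&0\end{pmatrix}.
$$
Here $A\in V_{n-1}$, and $u=v$ in the symmetric case. Set $F_0=1$. Let $y=(A,u,v)$ denote the $N-1$ coordinates other than $x$.

If $A$ is invertible, its Schur complement is $(s)$ or $\left(\begin{smallmatrix}0&s\\-s&0\end{smallmatrix}\right)$, where $s=x-u^tA^{-1}v$. Hence $F_n(X)=F_{n-1}(A)\,s$. Therefore
$$
F_n(X)=ax+b,\qquad a=F_{n-1}(A),\qquad b=-a\,u^tA^{-1}v\ \text{ when }a\ne0, \tag{3}
$$
where $a$ and $b$ are integer polynomials in $y$. If $X$ is also invertible, the lower right block of $X^{-1}$ is the inverse of the Schur complement. So
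$$
F_{n-1}(A)/F_n(X)=1/s\quad\text{is an entry of }X^{-1}. \tag{4}
$$

Choose $X$ uniformly at random from $[-T,T]^N\cap\mathbb Z^N$. If $a\ne0$, at most one $x$ solves $ax+b=0$. Induction on $n$ gives
$$
\mathbb P(F_n(X)=0)\le n/(2T+1). \tag{5}
$$

**Lemma 3.** Let $n\ge2$. Fix $A\in V_{n-1}(\mathbb Z)$ with entries in $[-T,T]$, and let $A'\in V_{n-2}$ be its upper left block. Suppose that $a=F_{n-1}(A)$ and $a'=F_{n-2}(A')$ are nonzero. Then
$$
\sum_{m\in\mathbb Z}\mathbb P(F_n(X)=m\mid A)^2\ll\frac{\kappa(a',a)}T,
\qquad\text{where}\quad
\kappa(a',a)=\frac{\tau(a)\gcd(a',a)}{|a|}.
$$

*Proof.* Let $A$ have size $k\times k$. Put $G=\mathbb Z^k/A\mathbb Z^k$ and $G^*=\mathbb Z^k/A^t\mathbb Z^k$. Both groups have order $|\det A|$, and
$$
\langle u,v\rangle=u^tA^{-1}v \bmod 1
$$
is a well-defined bilinear map $G^*\times G\to\mathbb Q/\mathbb Z$.

The sum in the lemma is the probability that two independent choices $(u,v,x)$ and $(\tilde u,\tilde v,\tilde x)$ give the same value of $F_n$. By (3), this forces $\langle u,v\rangle=\langle\tilde u,\tilde v\rangle$, and $\tilde x$ is then determined by the other variables. So it suffices to prove
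$$
\mathbb P\big(\langle u,v\rangle=\langle\tilde u,\tilde v\rangle\big)\ll\kappa(a',a). \tag{6}
$$

Let $z$ run through the points of one class of $G$ in $[-T,T]^k$. The parallelepipeds $z+A[0,1)^k$ are disjoint, have volume $|G|$, and lie in a cube of side $2(k+1)T$. Thus $v$ lies in any given class with probability at most $(k+1)^k/|G|$. The same holds for $u$ and $G^*$. At the cost of a constant factor in (6), we may therefore take the vectors to be uniform in these finite groups.

For $z\in G$, the image of the homomorphism $\langle\,\cdot\,,z\rangle$ is generated by the coordinates of $A^{-1}z$ modulo 1. Its size is their least common denominator, which is the order of $z$ in $G$. So $\langle u,z\rangle$ takes any given value with probability at most $1/\operatorname{ord}(z)$.

In the general and alternating cases, $u$ and $v$ are independent. Conditioning on $v,\tilde u,\tilde v$ bounds the probability in (6) by $\mathbb E_{z\in G}[1/\operatorname{ord}(z)]$.

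In the symmetric case, write $\tilde v=v+z$. Then $v$ and $z$ are independent and uniform in $G$, and the event in (6) is $\langle v,2z\rangle=-\langle z,z\rangle$. Given $z$, this has probability at most $1/\operatorname{ord}(2z)\le2/\operatorname{ord}(z)$.

It remains to bound the mean of $1/\operatorname{ord}(z)$. Put $e=|a|/\gcd(a',a)$. By (4) applied to $A$, some entry $(A^{-1})_{ij}$ equals $a'/a$, which has denominator $e$. The homomorphism $z\mapsto(A^{-1}z)_i\bmod1$ therefore maps $G$ onto a cyclic group of order divisible by $e$. So $\mathbb Z/e\mathbb Z$ is a quotient of $G$. Orders cannot increase in a quotient, and hence
$$
\mathbb E_{z\in G}\frac1{\operatorname{ord}(z)}\le\frac1e\sum_{d\mid e}\frac{\varphi(d)}d\le\frac{\tau(e)}e\le\kappa(a',a).\qquad\square
$$

The pair $(F_{n-1}(A),F_n(X))$ lies in a rectangle containing $\asymp T^{2n-1}$ integer points. We now show that it rarely falls in any given sparse subset of this rectangle.

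**Proposition 4.** For finitely supported $g:\mathbb Z^2\to[0,1]$, put $\|g\|_n=T^{1-2n}\sum_{a,m}g(a,m)$. Then, for every $n\geq1$,
$$
\mathbb E\,g\big(F_{n-1}(A),F_n(X)\big)\ll L^{2n}\,\|g\|_n^{\,2^{1-n}}+T^{-1}.
$$

*Proof.* For $n=1$ the left side is $\mathbb E\,g(1,x)\le\|g\|_1$.

Let $n\ge2$ and put $S(a)=\sum_m g(a,m)$. For $0<|a'|\le cT^{n-2}$ and $0<|a|\le cT^{n-1}$, define
$$
g'(a',a)=\min\Big\{1,\ \big(\kappa(a',a)S(a)/T\big)^{1/2}\Big\},
$$
and put $g'=0$ elsewhere. When $a'a\ne0$, Cauchy–Schwarz, Lemma 3 and the inequalities $g^2\le g\le1$ give
$$
\mathbb E\big[g(a,F_n(X))\mid A\big]=\sum_m\mathbb P(F_n(X)=m\mid A)\,g(a,m)\ll g'(a',a).
$$
Averaging over $A$ and using (5), we obtain
$$
\mathbb E\,g\big(F_{n-1}(A),F_n(X)\big)\ll\mathbb E\,g'\big(F_{n-2}(A'),F_{n-1}(A)\big)+T^{-1}. \tag{7}
$$

For any $M$ we have $\sum_{1\le a'\le M}\gcd(a',a)\le\sum_{d\mid a}d\cdot M/d=M\tau(a)$. Summing over the ranges above therefore gives
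$$
\sum_{a',a}\kappa(a',a)\ll T^{n-2}\sum_{1\le a\le cT^{n-1}}\frac{\tau(a)^2}{a}\ll T^{n-2}L^4.
$$
Over the same ranges,
$$
\sum_{a',a}\frac{S(a)}T\ll T^{n-3}\cdot T^{2n-1}\|g\|_n=T^{3n-4}\|g\|_n.
$$
By Cauchy–Schwarz, $\sum g'\ll T^{2n-3}L^2\|g\|_n^{1/2}$. In other words,
$$
\|g'\|_{n-1}\ll L^2\|g\|_n^{1/2}.
$$
By the induction hypothesis, the right side of (7) is
$$
\ll L^{2n-2}\big(L^2\|g\|_n^{1/2}\big)^{2^{2-n}}+T^{-1}\le L^{2n}\|g\|_n^{\,2^{1-n}}+T^{-1}.\qquad\square
$$

We restate this in terms of progressions. Let
$$
\Pi=\{(q,r):1\le q\le Q,\ r\in\mathbb Z/q\mathbb Z\},
$$
and let $\sum'_y$ denote a sum over the integer points $y\in[-T,T]^{N-1}$ with $a\ne0$.

**Corollary 5.** Let $\eta>0$, and let $g:\Pi\to[0,1]$ satisfy $\sum_\Pi g\le\eta Q^2$. Then, for either sign,
$$
{\sum_y}'g(|a|,\pm b)\ll T^{N-1}\big(L^{2n}\eta^{\,2^{-n}}+T^{-1}\big).
$$

*Proof.* Put $\tilde g(a,m)=g(|a|,\pm m)$ for $0<|a|\le Q$ and $|m|\le Y$, and put $\tilde g=0$ elsewhere. Since $F_n(X)\equiv b\pmod a$, the left side equals $(2T+1)^{N-1}\,\mathbb E\,\tilde g(F_{n-1}(A),F_n(X))$. Moreover,
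$$
\sum\tilde g\ll Y\sum_{q\le Q}\frac1q\sum_{r\bmod q}g(q,r)\le Y\Big(\sqrt\eta\,Q+\frac{\eta Q^2}{\sqrt\eta\,Q}\Big).
$$
Here we used $g\le1$ for $q\le\sqrt\eta\,Q$ and the hypothesis for larger $q$. Thus $\|\tilde g\|_n\ll\sqrt\eta$, and Proposition 4 applies. $\square$

## 3. Primes in almost all progressions

We need a routine variant of (2) in which the endpoint may depend on the progression. Put
$$
\Delta(t;q,r)=\theta(t;q,r)-\mathbf 1_{(r,q)=1}\frac t{\varphi(q)},
\qquad
D(q,r)=\sup_{0\le t\le Y}|\Delta(t;q,r)|.
$$

**Lemma 6.** For every $C>0$ we have $\sum_\Pi D(q,r)\ll QYL^{-C}$.

*Proof.* Let $M=\lceil L^C\rceil$ and $t_i=iY/M$ for $1\le i\le M$. Since $T$ is large, $Q\le t_i\le Y$.

If $(r,q)>1$, then $|\Delta(t;q,r)|\le\log q$. Using this, (2) and $Q=Y/T$, we get $\sum_\Pi\Delta(t_i;q,r)^2\ll Y^2L^{-4C}$. Since $|\Pi|\le Q^2$, Cauchy–Schwarz gives
$$
\sum_\Pi|\Delta(t_i;q,r)|\ll QYL^{-2C}.
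$$
Because $\theta$ is nondecreasing in $t$,
$$
D(q,r)\le\sum_{i=1}^M|\Delta(t_i;q,r)|+\mathbf 1_{(r,q)=1}\frac Y{M\varphi(q)}.
$$
Summing over $\Pi$ proves the lemma. $\square$

## 4. Proof of Theorem 1

Write $F=\pm F_n$ and absorb the sign into $a$ and $b$, so that $F=ax+b$. This affects neither $\sigma_p$ nor Corollary 5. Put
$$
f(X)=\mathbf 1_K(X)\,\rho(F(X)),
$$
and let $\pi(K)$ be the count in the theorem. We must show that $\pi(K)=\mathfrak S\int f+O(T^NL^{-B})$.

### Step 1: count the primes on each line

By (5), the lines with $a=0$ contain $O(T^{N-1})$ integer points of $K$ in total.

Fix an integer point $y$ with $a\ne0$, and put $q=|a|$. As $(y,x)$ ranges over $K$ with $x$ real, the values $ax+b$ fill an interval $H\subset[-Y,Y]$, possibly empty. This line contributes to $\pi(K)$ the number of primes $p\in H$ with $p\equiv b\pmod q$.

We have $\rho(p)\log p=1$ for $p\ge11$, and $\rho$ is bounded and monotone on $(0,\infty)$. By partial summation, the contribution of the line is
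$$
\frac{\mathbf 1_{(b,q)=1}}{\varphi(q)}\int_H\rho(t)\,dt+O(D(q,b)+1)
=w(q,b)\int f(y,x)\,dx+O(D(q,b)+1),
$$
where
$$
w(q,r)=\mathbf 1_{(r,q)=1}\,\frac q{\varphi(q)}.
$$
Since $w\ll L$, the error is also trivially $O(TL)$. It is therefore $O(TL\,g(q,b)+1)$, where $g=\min(1,D/T)$.

Lemma 6 gives $\sum_\Pi g\ll Q^2L^{-C}$. Take $C=2^n(B+2n+1)$ and sum over $y$ using Corollary 5. This yields
$$
\pi(K)={\sum_y}'\,w(|a|,b)\int f(y,x)\,dx+O(T^NL^{-B}). \tag{8}
$$
It remains to average the elementary weight $w$.

### Step 2: replace the weight by a short sum of periodic functions

Define
$$
\lambda_p(r)=\frac p{p-1}\mathbf 1_{p\nmid r}-1,
\qquad
\lambda_d(r)=\mu^2(d)\prod_{p\mid d}\lambda_p(r).
$$
Then we have the usual Ramanujan expansion
$$
w(q,r)=\prod_{p\mid q}(1+\lambda_p(r))=\sum_{d\mid q}\lambda_d(r).
$$
Note that $|\lambda_d|\le1$. Over the residues modulo $p$, the mean of $\lambda_p$ is $0$ and the mean of $|\lambda_p|$ is $2/p$. So the mean of $|\lambda_d|$ modulo $d$ is at most $\tau(d)/d$.

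Let $R=T^{1/3}$. The function
$$
g(q,r)=\frac1{\tau(q)}\sum_{d\mid q,\ d>R}|\lambda_d(r)|
$$
takes values in $[0,1]$, and
$$
\sum_\Pi g\le\sum_{d>R}\ \sum_{q\le Q,\ d\mid q}q\,\frac{\tau(d)}d\le Q^2\sum_{d>R}\frac{\tau(d)}{d^2}\ll Q^2R^{-1/2}.
$$
We also have $\tau(q)\ll T^\varepsilon$ and $\int f(y,x)\,dx\le T$. By Corollary 5, the terms $d>R$ contribute $O(T^{N-\delta})$ to (8), for some $\delta=\delta(n)>0$.

In the remaining terms we restore the points $y$ with $a=0$. By (5) this costs $O(RT^{N-1})$. Setting $h_d(y)=\mathbf 1_{d\mid a}\,\lambda_d(b)$, we obtain
$$
\pi(K)=\sum_{d\le R}\ \sum_{y\in\mathbb Z^{N-1}}h_d(y)\int f(y,x)\,dx+O(T^NL^{-B}). \tag{9}
$$

### Step 3: average the periodic functions

The function $h_d$ depends only on $y\bmod d$, and $|h_d|\le1$. Let $\bar h_d$ be its mean.

On any line parallel to a coordinate axis, $F$ has degree at most 2 and $K$ cuts out an interval. Since $\rho$ has total variation 1, the function $f$ has total variation $O(1)$ on each such line.

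For a compactly supported function $\phi$ of one variable, comparing $d\,\phi(t)$ with $\int_t^{t+d}\phi$ gives
$$
\Big|\,d\sum_{t\equiv t_0\ (d)}\phi(t)-\int\phi\,\Big|\le d\operatorname{Var}(\phi).
$$
Apply this to one coordinate of $y$ at a time. For $d\le R$ and each class $y_0\bmod d$, we get
$$
d^{N-1}\sum_{y\equiv y_0\ (d)}\int f(y,x)\,dx=\int f+O(dT^{N-1}).
$$
Multiply by $h_d(y_0)/d^{N-1}$ and sum over $y_0$ and $d$. The errors total $O(R^2T^{N-1})=O(T^{N-1/3})$, so (9) becomes
$$
\pi(K)=\Big(\sum_{d\le R}\bar h_d\Big)\int f+O(T^NL^{-B}). \tag{10}
$$

By the Chinese remainder theorem, $\bar h_d=\mu^2(d)\prod_{p\mid d}\bar h_p$. The mean of $\lambda_p(ax+b)$ over $x\bmod p$ is $0$ if $p\nmid a$, and is $\lambda_p(b)$ if $p\mid a$. In both cases it equals $h_p(y)$. Hence $\bar h_p$ is the mean of $\lambda_p(F(X))$ over $X\in\mathbb F_p^N$, that is,
$$
\bar h_p=\sigma_p-1.
$$
By (1), $|\sigma_p-1|\le\sum_{j\ge2}p^{-j}\le2/p^2$. So $|\bar h_d|\le\tau(d)/d^2$, and
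$$
\sum_{d\le R}\bar h_d=\prod_p(1+\bar h_p)+O(R^{-1/2})=\mathfrak S+O(T^{-1/6}).
$$
Since $\int f\ll T^N$, inserting this in (10) proves Theorem 1. $\square$

## 5. The local factors and general regions

**Proof of (1).** Let $\beta_n$ be the probability that a uniform $X\in V_n(\mathbb F_p)$ is invertible, with $\beta_0=1$. An invertible matrix has a nonzero first column, in which we choose a pivot. Conditionally on the pivot rows and columns, the Schur complement is a translate of the remaining block. It is therefore uniform in the smaller matrix space.

- *General matrices.* Pivoting on the first nonzero entry of the first column gives $\beta_n=(1-p^{-n})\beta_{n-1}$.
- *Alternating matrices.* The first nonzero entry $X_{i1}$ gives an invertible principal block on the indices $\{1,i\}$. Hence $\beta_n=(1-p^{-(2n-1)})\beta_{n-1}$.
- *Symmetric matrices.* Pivot on $X_{11}$ if it is nonzero. Otherwise pivot on the principal block $\{1,i\}$ given by the first nonzero $X_{i1}$. Hence $\beta_1=1-p^{-1}$ and, for $n\ge2$,
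$$
\beta_n=(1-p^{-1})\beta_{n-1}+p^{-1}(1-p^{-(n-1)})\beta_{n-2}.
$$
By induction, $\beta_n=\prod_{j\le n,\ j\text{ odd}}(1-p^{-j})$.

These arguments hold for every $p$, including $p=2$. In each case, dividing $\beta_n$ by $1-1/p$ gives (1). $\square$

**Proof of Corollary 2.** After rescaling, assume that $\Omega\subset[-1,1]^N$.

For $\delta>0$, the part of this cube where $|F_n|\le\delta^n$ has volume $O(\delta)$. This follows from (3) by induction: either $|a|\le\delta^{n-1}$, or $x$ is confined to an interval of length at most $2\delta$. The case $n=1$ is immediate.

Take $\delta=L^{-2}$. Outside a set of volume $O(L^{-2})$ we then have $\log|T^nF_n(X)|=nL+O(\log L)$. Therefore
$$
\int_{T\Omega}\rho(\pm F_n(X))\,dX=T^N\int_\Omega\rho(\pm T^nF_n(X))\,dX=\Big(\frac\nu n+o(1)\Big)\frac{T^N}L.
$$
This holds also when $\nu=0$.

If $\Omega$ is a box, Theorem 1 with $B=2$ now shows that the prime count is $(\mathfrak S\nu/n+o(1))T^N/L$. By additivity, the same formula holds for finite disjoint unions of boxes. A bounded set with null boundary lies between two such unions whose volumes are arbitrarily close. So the formula holds for $\Omega$ as well. $\square$
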